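\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Optimally uniform parametric image amplification\\ in optical cavities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We determine how uniformly an optical image can be amplified when the
parametric coupling differs from one transverse mode to another, as it does
for a finite pump or a thick crystal. We consider all networks made of $N$
crystals and of passive optics that treats every mode alike. The least $N$
that keeps the gain between two given values, over a given range of
couplings, is found in closed form. It is attained by a stable cascade of
cavities that adds no noise to a static image and requires no knowledge of
the pump profile. The spread of the gain falls exponentially with $N$, and
the field of view obtained with a Gaussian pump grows linearly with $N$.
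\end{abstract}

\section{Introduction}

A degenerate parametric amplifier can magnify one quadrature of a field
without lowering its signal-to-noise ratio \cite{Caves}. To amplify an image
it must do so for many transverse modes, with the same gain for all of them.
A planar cavity achieves this only on a small disc or ring \cite{KL}.
Mancini, Gatti and Lugiato showed that a confocal cavity achieves it on the
whole transverse plane, for an even image, a thin crystal and a plane-wave
pump \cite{MGL}. Image amplification in a cavity was later observed
\cite{Lopez08}, and the self-imaging cavity removed the restriction to even
images \cite{Lopez09}. With a finite pump or a thick crystal, however, the
modes have different couplings \cite{Lopez09,Lopez05}. Close to threshold
these differences are strongly magnified, and uniformity is lost.

If the couplings are known, one can try to compensate them mode by mode.
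Otherwise the gain itself must be made insensitive to the coupling. Coherent
negative feedback has been studied for this purpose
\cite{Yamamoto,Yokotera,Yokoyama}, as have composite crystals
\cite{composite} and sequences of squeezers \cite{Rossi}. To our knowledge,
the best insensitivity allowed by a given number of crystals has not been
determined.

Here we determine it, and we construct a noiseless image amplifier that
reaches it. The answer rests on Zolotarev's rational approximation
\cite{Akhiezer,BT}, familiar from elliptic filters \cite{Cauer} and recently
applied to the spectra of passive quantum networks \cite{Xiang}. In our
problem its variable is the pump amplitude instead of the frequency. That
feedback loops produce rational functions of a repeated element is also used
in quantum signal processing \cite{Low}. The new points are a bound valid for
every network, noisy or not, and a stable noiseless network that meets it.

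\section{The Optical Scheme}

The field $a(\vec\rho,t)$ in the object plane is in a coherent state with a
real, time-independent amplitude $s(\vec\rho\,)$. No parity is assumed. The
field enters a network of self-imaging cavities, and the output
$e(\vec\rho,t)$ is relayed through a pupil to the detector.

A crystal with an undepleted pump of profile ${\cal A}_p$ adds to the
Langevin equation of its cavity field $b$ the term \cite{Lopez09}
\begin{equation}\label{kernel}
({\cal K}b^\dagger)(\vec\rho\,)=\int d\vec\rho\,'\,
{\cal A}_p\!\left(\frac{\vec\rho+\vec\rho\,'}{2}\right)
\Delta(\vec\rho-\vec\rho\,')\,b^\dagger(\vec\rho\,')\,.
\end{equation}
The real even function $\Delta$ accounts for diffraction in the crystal, and
becomes a delta function when the crystal is thin. For a pump with a flat
wavefront, ${\cal K}$ is a real symmetric operator. We use only this fact and
an upper bound on its norm. We take this bound as the unit of rate, so that
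$\|{\cal K}\|\le1$.

We allow any finite number of cavities and ports, collected in the vectors
${\bf b}$, ${\bf a}$, ${\bf e}$:
\begin{equation}\label{net}
\partial_t{\bf b}=-\left(ih+\tfrac12C^\dagger C\right){\bf b}
+E\,{\cal K}\,{\bf b}^\dagger+C^\dagger{\bf a}\,,\qquad
{\bf e}=\Sigma\,({\bf a}-C{\bf b})\,.
\end{equation}
Here $h$ is Hermitian, $\Sigma$ is unitary, $C$ is arbitrary and $E$ is
complex symmetric. These matrices do not act on $\vec\rho$. In other words,
the passive optics does not distinguish the transverse modes, and all crystals
have the same kernel up to a constant. Detunings, losses and feedback loops
are included, and any such system can be assembled from standard cavity
components \cite{NJD}. One input port carries the image, the others are in
the vacuum, and one output port is detected. The number of crystals is
$N={\rm rank}\,E$, so a nondegenerate crystal counts as two.

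In the real spectral representation of ${\cal K}$, Eq.~(\ref{net}) splits
into independent copies in which ${\cal K}$ is a number $A\in[-1,1]$. For a
thin crystal $A$ is the local pump amplitude. Let $X=a+a^\dagger$ and
$P=-i(a-a^\dagger)$ be the quadratures, taken with a fixed phase reference.
The amplitude gain $g(A)$ is the coefficient of the input $X$ in the detected
output $X$ at frequency $\Omega=0$. The intensity gain is $G=g^2$.

As in Ref.~\cite{MGL}, we count photons on a pixel, with efficiency $\eta$,
for a time $T_d$ longer than all relaxation times. The signal-to-noise ratio
$R_I$ is the squared mean count divided by its variance. The noise figure is
$F=R_O/R_I$, where $R_O$ refers to ideal detection of the object.

We ask for a uniform gain in the following sense:
\begin{equation}\label{spec}
g_-\le g(A)\le g_+\quad\mbox{for all }k\le A\le1\,,
\end{equation}
with $0<k<1$ and $1<g_-<g_+$ given. Define
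\begin{equation}\label{defs}
{\cal A}_\pm=\frac{g_\pm-1}{g_\pm+1}\,,\qquad
\lambda=\frac{{\cal A}_-}{{\cal A}_+}\,,\qquad
\mu(k)=\frac{\pi}{2}\,\frac{{\rm K}(k')}{{\rm K}(k)}\,,
\end{equation}
where ${\rm K}$ is the complete elliptic integral and $k'=\sqrt{1-k^2}$. The
function $\mu$ decreases from $\infty$ to $0$ on $(0,1)$.

Our result is that {\em a stable network with $N$ crystals satisfying
(\ref{spec}) exists if and only if}
\begin{equation}\label{main}
N\ \ge\ \mu(k)/\mu(\lambda)\,.
\end{equation}
{\em When (\ref{main}) holds, the network can be chosen stable for all
$|A|\le1$ and such that, at $\Omega=0$,}
\begin{equation}\label{io}
X_{out}=g({\cal K})\,X_{in}\,,\qquad P_{out}=g({\cal K})^{-1}P_{in}\,,
\end{equation}
{\em with no added noise term.}

\section{Single Cavity}

We begin with the amplifier of Refs.~\cite{MGL,Lopez09}. On resonance,
$\partial_tb=-\gamma b+Ab^\dagger+\sqrt{2\gamma}\,a$ and
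$e=\sqrt{2\gamma}\,b-a$. The cavity is stable for all $|A|\le1$ if
$\gamma>1$. Equation (\ref{io}) then holds with
\begin{equation}\label{single}
g(A)=\frac{\gamma+A}{\gamma-A}\,.
\end{equation}
The quantity ${\cal A}=(g-1)/(g+1)$ equals $A/\gamma$, so (\ref{spec})
requires $k\ge\lambda$. For $99\le G\le101$ one has $\lambda\simeq0.998$, and
the coupling may vary by only $0.2\%$.

The two simplest remedies are of limited help. A feedback loop of amplitude
reflectivity $r$ turns $g$ into $(r+g)/(1+rg)$ \cite{Yokoyama}. This merely
multiplies ${\cal A}$ by $(1-r)/(1+r)$, so at equal final gain the condition
$k\ge\lambda$ is unchanged. A chain of $N$ cavities of the type
(\ref{single}), with any phase shifts between them, has
$g(k)\le[(1+k)/(1-k)]^N$. For small $k$ it needs about $(\ln g_-)/2k$
crystals just to reach the gain $g_-$.

\section{Arbitrary Cavity Network}

We now show that (\ref{main}) is necessary. Nothing is assumed about the
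noise.

We shall use Zolotarev's theorem in the following form
\cite{Akhiezer,BT,Wachspress}. Define $\lambda_N$ and $\delta_N$ by
\begin{equation}\label{lamN}
\mu(\lambda_N)=\frac{\mu(k)}{N}\,,\qquad
\delta_N=\frac{1-\sqrt{\lambda_N}}{1+\sqrt{\lambda_N}}\,.
\end{equation}
Let $z_1,\dots,z_n$, with $n\le N$, have positive real parts and be closed
under complex conjugation. Then
\begin{equation}\label{Zol}
B(A)=\prod_{j=1}^n\frac{z_j-A}{z_j+A}\qquad\mbox{satisfies}\qquad
\max_{k\le A\le1}|B(A)|\ge\delta_N\,.
\end{equation}
Equality holds for the function $B_N$ that has $n=N$ and
\begin{equation}\label{zeros}
z_j={\rm dn}\!\left(\frac{2j-1}{2N}\,{\rm K}(k'),\,k'\right)\in(k,1)\,.
\end{equation}
(In the notation of Ref.~\cite{BT}, $\delta_N^2$ is the Zolotarev number of
the intervals $[k,1]$ and $[-1,-k]$.)

Write Eq.~(\ref{net}) for the real vectors $z$, $u$, $v$ of cavity, input and
output quadratures:
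\begin{equation}
\partial_tz=-(D-AM)z+C^Tu\,,\qquad v=\Sigma(u-Cz)\,.
\end{equation}
The symbols $C$ and $\Sigma$ now denote real matrices, with $\Sigma$
orthogonal. Furthermore $D+D^T=C^TC$, and $M$ is symmetric of rank $2N$. The
gain $g(A)$ is one element of
\begin{equation}
T(A)=\Sigma\left[1-C(D-AM)^{-1}C^T\right]\,,
\end{equation}
and is therefore a real rational function. We continue it to complex $A$,
where it has two properties.

First, $g$ has at most $N$ poles with ${\rm Re}\,A>0$, counted with
multiplicity. Indeed, $\det(D-AM)$ is a polynomial of degree at most $2N$. It
does not vanish identically, because the network is stable at some $A$. It
is even, because the rotation ${\bf b}\to i{\bf b}$ commutes with $D$ and
anticommutes with $M$.

Second, $|g|\le1$ on the imaginary axis. For a complex vector $u$ put
$z=(D-AM)^{-1}C^Tu$ and $v=T(A)u$. Then
\begin{equation}
|v|^2-|u|^2=|Cz|^2-2\,{\rm Re}\,z^\dagger(D-AM)z
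=2\,({\rm Re}\,A)\,z^\dagger Mz\,.
\end{equation}
Hence $T(A)$ is unitary at every imaginary $A$ where it is defined. Since $g$
is rational, the bound extends to the whole axis, including infinity.

Suppose that (\ref{spec}) holds, and set $t=\sqrt{{\cal A}_+{\cal A}_-}$ and
$g_0=(1+t)/(1-t)>1$. On the imaginary axis $g-g_0$ stays in a disc that does
not contain the origin. By the argument principle, it has as many zeros in
the right half-plane as it has poles there, hence at most $N$. Let $B$ be the
product (\ref{Zol}) built on these zeros. The function
\begin{equation}
\Phi(A)=B(A)\,\frac{g_0\,g(A)-1}{g_0-g(A)}
\end{equation}
is analytic in the right half-plane. On the boundary $|B|=1$ and
\begin{equation}
|g_0-g|^2-|g_0g-1|^2=(g_0^2-1)(1-|g|^2)\ge0\,.
\end{equation}
The maximum principle gives $|\Phi|\le1$. With ${\cal A}=(g-1)/(g+1)$ as
before, we obtain for $k\le A\le1$
\begin{equation}
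|B(A)|\le\left|\frac{g_0-g}{g_0g-1}\right|
=\frac{|t-{\cal A}|}{t+{\cal A}}
\le\frac{1-\sqrt\lambda}{1+\sqrt\lambda}\,.
\end{equation}
Comparison with (\ref{lamN}) and (\ref{Zol}) yields $\lambda\le\lambda_N$,
which is (\ref{main}).

In particular $\lambda_1=k$. No arrangement of the type (\ref{net}) around one
crystal is more uniform than the bare cavity of Section 3.

\section{Coupled Cavities}

To reach the bound we need stages whose gain has a pair of complex poles
$\alpha$ and $\alpha^*$. Put $\gamma={\rm Re}\,\alpha>0$, $\omega=|\alpha|$
and $d=\omega-\gamma>0$. Two oppositely detuned fields $b_\pm$ with a common
input port give such a gain, but they oscillate as soon as $A>\gamma$. Since
the optimum may require $\gamma\ll1$, we damp them through passive filter
cavities $f_{\pm l}$, $l=1,\dots,L$, that have no effect at $\Omega=0$:
\begin{align}
\partial_tb_\pm&=\mp i\omega b_\pm-\gamma(b_++b_-)+Ab_\mp^\dagger
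+\sqrt{2\gamma}\,a-\sum_lJ_{\pm l}\,,\label{stage}\\
\partial_tf_{\pm l}&=\sqrt{\epsilon_l/c_l}\;J_{\pm l}\,,\label{filter}\\
e&=a-\sqrt{2\gamma}\,(b_++b_-)\,.
\end{align}
Here
\begin{equation}
J_{\pm l}=(1\pm i)\,c_lQ_{\pm l}-\sqrt{2c_l}\;v_{\pm l}\,,\qquad
Q_{\pm l}=b_\pm-\sqrt{\epsilon_l/c_l}\,f_{\pm l}\,,
\end{equation}
and the $v_{\pm l}$ are vacuum inputs. This is a system of the form
(\ref{net}) with two crystals. Each filter contributes the Hamiltonian
$\pm c_lQ_{\pm l}^\dagger Q_{\pm l}$ and a port coupled to
$\sqrt{2c_l}\,Q_{\pm l}$. We choose
\begin{equation}\label{param}
c_l=\frac d3\left(\frac43\right)^{l-1},\qquad
\epsilon_l=\frac{4^{\,l-L}}{8}\,,
\end{equation}
with $L$ the least integer such that $(4/3)^L>1+1/d$. It follows that
\begin{equation}\label{csum}
\sum_{l=1}^Lc_l=d\left[(4/3)^L-1\right]>1\,,\qquad c_{L+1}>\tfrac13\,,
\end{equation}
where (\ref{param}) is also used to define $c_{L+1}$ and $\epsilon_{L+1}$.

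At $\Omega=0$, Eq.~(\ref{filter}) forces $J_{\pm l}=0$. The filters and their
vacuum noise thus drop out of Eq.~(\ref{stage}). For $\xi=b_++b_-^\dagger$
we find
\begin{equation}\label{dc}
(A-i\omega)\,\xi-\gamma(\xi+\xi^\dagger)+\sqrt{2\gamma}\,X_{in}=0\,,\qquad
X_{out}=X_{in}-\sqrt{2\gamma}\,(\xi+\xi^\dagger)\,.
\end{equation}
Solving for $\xi+\xi^\dagger$ gives
\begin{equation}\label{pair}
X_{out}=\frac{A^2+2\gamma A+\omega^2}{A^2-2\gamma A+\omega^2}\,X_{in}
=\frac{(\alpha+A)(\alpha^*+A)}{(\alpha-A)(\alpha^*-A)}\,X_{in}\,.
\end{equation}
The $P$ quadrature obeys the same relation with $A\to-A$.

It remains to prove stability for $|A|\le1$. At $A=0$ the stage is passive,
so no eigenvalue has a positive real part. By continuity it is enough to
exclude imaginary eigenvalues for all $|A|\le1$. Consider a homogeneous
solution proportional to $e^{i\Omega t}$, with the fields and their adjoints
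treated as independent. Equation (\ref{filter}) and its adjoint express the
filter fields through $b_\pm$ and $b_\pm^\dagger$. The combinations
$\xi_\pm=b_\pm+b_\mp^\dagger$ then satisfy
\begin{equation}\label{hom}
Y(\Omega)\,\xi_++\gamma\,\xi_-=0\,,\qquad
Y(-\Omega)^*\,\xi_-+\gamma\,\xi_+=0\,,
\end{equation}
where
\begin{equation}
Y(\Omega)=\gamma+i\omega-A+W(\Omega)\,,\qquad
W(\Omega)=i\Omega+\sum_{l=1}^Lc_l\,
\frac{(1+i)\,i\Omega}{i\Omega+(1+i)\epsilon_l}\,.
\end{equation}
The combinations $b_\pm-b_\mp^\dagger$ satisfy (\ref{hom}) with $A\to-A$.
Hence only the zero solution exists if
\begin{equation}\label{claim}
|Y(\Omega)|>\gamma\quad\mbox{for all real $\Omega$ and all $A\le1$}\,.
\end{equation}

Put $x_l=|\Omega|/\epsilon_l$. For $\Omega\ge0$ the $l$th fraction in $W$ has
imaginary part $x_l(x_l+2)/[1+(x_l+1)^2]\ge0$. Therefore
${\rm Im}\,Y\ge\omega>\gamma$.

For $\Omega<0$ that fraction equals $n(x_l)+i\,m(x_l)$, with
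\begin{equation}
n(x)=\frac{x^2}{1+(x-1)^2}\,,\qquad m(x)=\frac{x(x-2)}{1+(x-1)^2}\,.
\end{equation}
If $\Omega\le-1/2$, every $x_l$ exceeds $1$, and so does $n(x_l)$. By
(\ref{csum}), ${\rm Re}\,W>1$, and therefore ${\rm Re}\,Y>\gamma$.

For $-1/2<\Omega<0$ we use the inequality
\begin{equation}\label{tele}
m(x)\ge\tfrac43\,\psi(x/4)-\psi(x)\,,\qquad\psi(x)=2\min(x,1)\,.
\end{equation}
For $x\le1$ it reduces to $4x^2-5x+2\ge0$, which always holds. For $x\ge1$
both sides are nondecreasing. At $x=1,\frac32,2,3,\frac72$ the left side
equals $-1,-\frac35,0,\frac35,\frac{21}{29}$. These values are at least as
large as the right side at the respective next points
$x=\frac32,2,3,\frac72,\infty$, namely $-1,-\frac23,0,\frac13,\frac23$. This
proves (\ref{tele}).

Since $c_{l+1}=\frac43c_l$ and $x_{l+1}=x_l/4$, the sum over $l$ telescopes:
\begin{equation}
{\rm Im}\,W\ge-|\Omega|+c_{L+1}\,\psi(x_{L+1})-c_1\,\psi(x_1)\,.
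\end{equation}
Now $\psi(x_{L+1})=4|\Omega|$, $c_{L+1}>1/3$ and $c_1\psi(x_1)\le2d/3$. Thus
${\rm Im}\,W>-d$, that is, ${\rm Im}\,Y>\gamma$. This completes the proof of
(\ref{claim}). By compactness, the stability is uniform over $|A|\le1$.

\section{Optimal Cascade}

Assume now that (\ref{main}) holds, so that $\lambda\le\lambda_N$. Set
$t={\cal A}_+\sqrt{\lambda_N}$ and $g_0=(1+t)/(1-t)$, and take
\begin{equation}\label{design}
g(A)=\frac{g_0+B_N(A)}{1+g_0B_N(A)}\,,\qquad\mbox{that is,}\qquad
{\cal A}(A)=t\,\frac{1-B_N(A)}{1+B_N(A)}\,.
\end{equation}
On $[k,1]$ we have $|B_N|\le\delta_N$. Hence
$\lambda_N{\cal A}_+\le{\cal A}\le{\cal A}_+$, and (\ref{spec}) is satisfied.
On $[0,k]$ we have $0<B_N\le1$, so $0\le{\cal A}<t$. Moreover
$B_N(-A)=1/B_N(A)$ implies $g(-A)=1/g(A)$. It follows that $0<g\le g_+$ on
all of $[-1,1]$.

The poles of $g$ are the $N$ roots $\alpha_j$ of $B_N(A)=-1/g_0$. They have
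positive real parts, because $|B_N|<1$ only in the right half-plane, and none
of them lies in $(0,1]$. Since $g(0)=1$,
\begin{equation}\label{product}
g(A)=\prod_{j=1}^N\frac{\alpha_j+A}{\alpha_j-A}\,.
\end{equation}
A real $\alpha_j$ exceeds $1$, and is realized by the cavity of Section 3
with $\gamma=\alpha_j$. A conjugate pair is realized by the stage of
Section 5. The cascade of these stages is stable, contains $N$ crystals and
obeys (\ref{io}). The result stated in Section 2 is thus proved.

The bound $\delta_N\le2\exp[-\pi^2N/(2\ln(4/k))]$ of Ref.~\cite{BT} shows how
fast the gain becomes flat:
\begin{equation}
1-\lambda_N\le8\exp\left[-\frac{\pi^2N}{2\ln(4/k)}\right]\,.
\end{equation}
At fixed $g_\pm$ the number of crystals grows as $\ln(1/k)$, whereas for the
chain of Section 3 it grows at least as $1/k$.

We turn to the image. Let $\bar g=(g_++g_-)/2$, and let $s_\perp$ be the part
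of $s$ carried by the modes with $A<k$. The spectral theorem gives
\begin{equation}\label{dist}
\|g({\cal K})s-\bar gs\|\le\tfrac12(g_+-g_-)\|s\|+\bar g\,\|s_\perp\|\,.
\end{equation}
A symmetric hard-edged pupil acts as a real orthogonal projector $\Pi$. The
detected mean field is then $\bar e=\Pi g({\cal K})s$. The zero-frequency
covariance of $X$, in units of the vacuum noise, is
$V=\Pi g({\cal K})^2\Pi+1-\Pi\le g_+^2$. For a pixel with characteristic
function $\chi$, the count $n_I$ satisfies
\begin{align}
\langle n_I\rangle&=\eta T_d\|\chi\bar e\|^2+\dots\,,\\
\langle\Delta n_I^2\rangle&=\eta T_d\left[(1-\eta)\|\chi\bar e\|^2
+\eta\,(\chi\bar e,V\chi\bar e)\right]+\dots
\end{align}
The dots stand for the parametric fluorescence, which does not depend on $s$.
As in Refs.~\cite{KL,MGL}, we take the image bright enough to neglect it.
With $R_O=T_d\|\chi s\|^2$ and the pixel gain
$G_\chi=\|\chi\bar e\|^2/\|\chi s\|^2$, we obtain
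\begin{equation}\label{F}
F\le\frac{1-\eta+\eta g_+^2}{\eta\,G_\chi}\,.
\end{equation}
Equations (\ref{dist}) and (\ref{F}) hold for any pump profile, crystal
length and pixel size.

For a thin crystal the result is local. Take a pixel that is large compared
with the impulse response of the pupil, and small compared with the scales of
$s$ and $A$. Then
\begin{equation}\label{Fthin}
G(\vec\rho\,)=g\big(A(\vec\rho\,)\big)^2\,,\qquad
F(\vec\rho\,)=\frac{1-\eta+\eta G(\vec\rho\,)}{\eta G(\vec\rho\,)}\,.
\end{equation}
This is the noise figure found in Ref.~\cite{MGL} for a plane-wave pump. It
now holds, with $g_-^2\le G\le g_+^2$, wherever the pump is between $k$ and
$1$.

For a Gaussian pump $A=\exp(-\rho^2/w_p^2)$, this region has area
$\pi w_p^2\ln(1/k)$ and contains a fraction $1-k^2$ of the pump power. The
smallest admissible $k$ has $\mu(k)=N\mu(\lambda)$. Since $\mu(k)<\ln(4/k)$,
the area exceeds $\pi w_p^2[N\mu(\lambda)-\ln4]$. Doubling $N$ replaces $k$
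by $(1-k')/(1+k')$, which is Landen's transformation. For $99\le G\le101$
this gives:
\begin{center}
\begin{tabular}{l|cccc}
$N$&1&2&4&8\\ \hline
smallest $k$&0.998&0.881&0.357&0.034\\
area$/\pi w_p^2$&0.0020&0.127&1.03&3.38\\
fraction of pump power&0.4\%&22\%&87\%&99.9\%
\end{tabular}
\end{center}
The first column is the single cavity. The chain of Section 3 would need at
least 34 crystals merely to reach $G=99$ at $k=0.034$.

The case $N=2$ can often be built without filters. Here $\omega=\sqrt k$ and
$\gamma={\cal A}_+\sqrt k$. The gain (\ref{pair}) is also produced by two
cavities whose round-trip times have the ratio $\tau$:
\begin{equation}
\partial_tb_1=-2\gamma b_1-\omega b_2+Ab_1^\dagger+2\sqrt\gamma\,a\,,\qquad
\tau\,\partial_tb_2=\omega b_1+Ab_2^\dagger\,,
\end{equation}
with $e=a-2\sqrt\gamma\,b_1$. The characteristic polynomials are
$\tau p^2+[\tau(2\gamma\mp A)\mp A]\,p+A^2\mp2\gamma A+\omega^2$, so the
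system is stable for $|A|\le1$ when $\tau(2\gamma-1)>1$. In the example above
$2\gamma\simeq1.54$, and $\tau=2$ suffices. The second cavity alone thus
enlarges the field of view about sixty times.

Losses in the crystals do not accumulate along the cascade. Give every pumped
field an extra decay rate $\ell<A$. In the equations for $X$ this replaces $A$
by $A'=A-\ell$, and stability persists by (\ref{claim}). Equation (\ref{dc})
acquires the term $\sqrt{2\ell}\,(w_++w_-^\dagger)$, where $w_\pm$ are vacuum
fields. This adds to $X_{out}$ the variance
\begin{equation}
\frac{8\gamma\ell\,(A'^2+\omega^2)}{(A'^2-2\gamma A'+\omega^2)^2}
=\frac{\ell}{A'}\,(G_j-1)\,,
\end{equation}
where $G_j$ is the intensity gain of the stage. The right side also holds for
the cavity of Section 3. Each contribution is multiplied by the gain of the
later stages, and the total is $\ell(G-1)/A'$. For $\eta=1$ each mode
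therefore has $F=1+(1-1/G)\,\ell/(A-\ell)$, exactly as in a single cavity
with the same gain. This is the familiar invariance of the noise measure
\cite{Haus}.

The cost of the general construction is bandwidth. A stage has at most
$1+3.5\ln(1+1/d)$ pairs of filters, which we have assumed lossless, but the
narrowest has a width of order $d^{\,4.8}$ for small $d$. The observation
time must be correspondingly long, and we have not optimized it. For static
images, the cascade amplifies every mode with $k\le A\le1$ without added
noise, and no network of the type (\ref{net}) meets the same gain tolerance
with fewer than the number of crystals given by (\ref{main}).

\end{document}
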